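\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Algebraically defined Lee codes are far from perfect]{Algebraically defined linear Lee codes stay a constant factor away from perfect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Golomb--Welch conjecture, recently proved by Chen, Huang and Luo, says that Lee spheres of radius $r\ge2$ do not tile $\Z^n$ for $n\ge3$. It leaves open whether lattice packings by these spheres can have density tending to $1$ as $n$ grows. We prove that, for every $r\geq 2$, this cannot happen when the parity checks are defined over finite fields by first-order formulas of bounded length. When the checks are the rational points of a variety and generate the ambient group, the gap depends only on $r$, and for $r=2$ the optimal density is exactly $2/3$. For curves in large characteristic we prove the bound $2^r/r!$, which is sharp up to a factor $2r+1$. The question for arbitrary lattices remains open.
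\end{abstract}
\maketitle

\section{Introduction}
The \emph{Lee distance} of $x,y\in\Z^n$ is $\sum_i|x_i-y_i|$, and the \emph{Lee sphere} of radius $r$ is
\[S(n,r)=\Big\{x\in\Z^n:\sum_{i=1}^n|x_i|\le r\Big\}.\]
For fixed $r$ it has $(2n)^r/r!+O(n^{r-1})$ points. A \emph{linear Lee code} is a lattice $\Lambda\subseteq\Z^n$. If its minimum distance is at least $2r+1$, then the translates of $S(n,r)$ by $\Lambda$ are disjoint and form a packing of density $|S(n,r)|/[\Z^n:\Lambda]$. The code is \emph{perfect} when this density is $1$.

Golomb and Welch \cite{GW} conjectured that no perfect Lee code exists for $n\ge3$ and $r\ge2$; the survey \cite{HK} describes the first fifty years of the problem. Leung and Zhou \cite{LZ} settled the linear case of radius $2$. Chen, Huang and Luo have now proved the conjecture, both for lattices \cite{CHL1} and for arbitrary sets of centers \cite{CHL2}.

The next problem is how close to perfect a code can be. Xu and Zhou \cite{XZ} and Zhou and Zhou \cite{ZZ} studied \emph{almost perfect} linear codes, whose index is $|S(n,r)|+1$. For $r=2$ they excluded all but twelve dimensions. Like the theorem of \cite{CHL1}, this concerns a bounded number of uncovered cosets, so the resulting loss of density vanishes as $n$ grows. One would like to know the answer to the following question.

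\begin{question}\label{ques}
Fix $r\ge2$. Is the density of lattice packings of $\Z^n$ by $S(n,r)$ bounded away from $1$ as $n\to\infty$? If so, what is its upper limit?
\end{question}

We describe lattices by their parity checks. A subset $T$ of an additive abelian group is an \emph{$r$-packing set} if $T=-T$, no $t\in T$ satisfies $2t=0$, and every relation
\[t_1+\dots+t_k=0\qquad(t_i\in T,\ 1\le k\le2r)\]
contains two opposite terms. For $T=\{\pm g_1,\dots,\pm g_n\}$ of size $2n$, this says that the lattice $\{x:\sum x_ig_i=0\}$ has minimum distance at least $2r+1$. Every lattice packing arises in this way, and its density is
\[\Delta_r(T)=\frac{|S(n,r)|}{|\langle T\rangle|},\qquad n=|T|/2 .\]

For $r\ge2$, the families known to us whose density does not tend to zero all come from algebraic groups over finite fields. They include the sets of Bose and Chowla \cite{BC}, the Lee-metric BCH codes of Roth and Siegel \cite{RS}, the conics of Camarero and Mart\'inez \cite{CM}, and curves in generalized Jacobians \cite{FFKSidon}. We answer the first part of Question \ref{ques} for all constructions of this kind.

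Varieties in this paper are locally closed in a projective space and may be reducible. Algebraic groups are smooth and commutative, and may be disconnected. A variety has \emph{complexity at most $M$} if it lies in $\PP^M$ and is defined by a Boolean combination of at most $M$ equations of degree at most $M$. For a group or a morphism, we impose the same condition on the graph of the addition or of the morphism. Let $G$ be a group of complexity at most $M$ over $\F_q$. A set $T\subseteq G(\F_q)$ is \emph{definable of complexity at most $M$} if it is described by a first-order formula of length at most $M$ in the language of rings, with parameters from $\F_q$. This allows images of polynomial maps, power residue conditions, complements and so on. The set $T$ need not generate $G(\F_q)$.

\begin{theorem}\label{th:definable}
For all $r\ge2$ and $M$ there are $\delta>0$ and $N_0$ such that every $r$-packing set $T$ which is definable of complexity at most $M$, and has $|T|\ge N_0$, satisfies $\Delta_r(T)\le1-\delta$.
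\end{theorem}

For varieties, of any dimension and in any characteristic, the gap does not depend on the complexity. For radius $2$ we determine it exactly.

\begin{theorem}\label{th:variety}
Put $c_2=c_3=2/3$ and $c_r=1-(r^{2r}+1)^{-1}$ for $r\ge4$. Let $G$ be a group and $X\subseteq G$ a subvariety, both of complexity at most $M$ over $\F_q$. Suppose that $T=X(\F_q)$ is an $r$-packing set which generates $G(\F_q)$. If $|T|$ is large enough in terms of $r$, $M$ and $\eps>0$, then
\[\Delta_r(T)\le c_r+\eps .\]
The constant $c_2=2/3$ is best possible.
\end{theorem}

For curves in large characteristic, the density decays faster than exponentially in the radius.

\begin{theorem}\label{th:curve}
Let $\phi:Y\to G$ be a morphism from a curve to a group, all of complexity at most $M$ over $\F_q$. Suppose that $T=\phi(Y(\F_q))$ is an $r$-packing set, $r\geq2$, which generates $G(\F_q)$. If $|T|$ and the characteristic of $\F_q$ are large enough in terms of $r$, $M$ and $\eps>0$, then
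\[\Delta_r(T)\le\frac{2^r}{r!}+\eps .\]
The constant cannot be lowered by a factor greater than $2r+1$.
\end{theorem}

We do not settle Question \ref{ques} for arbitrary lattices. What our results show is that a sequence of lattices with density tending to $1$ would have to be of unbounded complexity.

Section \ref{sec:pre} states the results on finite fields that we quote, and Section \ref{sec:outline} explains the method. Theorem \ref{th:definable} is proved in Sections \ref{sec:spectrum}--\ref{sec:proof}. Theorems \ref{th:variety} and \ref{th:curve} are proved in Sections \ref{sec:variety} and \ref{sec:curve}. Section \ref{sec:concluding} lists what remains open.

\section{Preliminaries}\label{sec:pre}
For a function $u$ on a finite abelian group and a character $\chi$, put $\hat u(\chi)=\sum_xu(x)\chi(x)$. Sets are identified with their indicator functions. Expectations, $L^p$ norms and convergence in probability refer to a uniformly random character. A uniformly random character restricts to a uniformly random character of any subgroup.

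We use the Lang--Weil estimate \cite{LW} and its extension to definable sets.

\begin{theorem}[Chatzidakis, van den Dries and Macintyre \cite{CDM}]\label{th:CDM}
For each formula $\varphi(x,y)$ there are a constant $C$ and finitely many pairs $(d,\mu)\in\Z_{\ge0}\times\mathbb Q_{>0}$ such that every nonempty set $\varphi(\F_q,a)$ satisfies
\[\big||\varphi(\F_q,a)|-\mu q^d\big|\le Cq^{d-1/2}\]
for one of these pairs. For each pair, a single formula defines, in every finite field, the set of $a$ for which this inequality holds.
\end{theorem}

By the work of Ax \cite{Ax}, an infinite ultraproduct $F$ of finite fields is pseudofinite. Such a field has the following properties; see also \cite{FJ}. Geometrically irreducible varieties over $F$ have Zariski dense sets of $F$-points. The field $F$ is existentially closed in each regular extension. Finally, a pseudofinite extension of $F$ is an elementary extension if $F$ is algebraically closed in it.

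\begin{lemma}\label{le:transfer}
For each formula $\varphi(y)$ there is an integer $L$ such that, for all $q\ge L$, all tuples $a$ over $\F_q$ and all $m\equiv1\pmod L$, the statement $\varphi(a)$ holds in $\F_q$ if and only if it holds in $\F_{q^m}$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $q_i\ge i!$ and $m_i\equiv1\pmod{i!}$. Let $F\subseteq F'$ be the ultraproducts of the fields $\F_{q_i}\subseteq\F_{q_i^{m_i}}$ along a nonprincipal ultrafilter. An irreducible polynomial of degree at most $i$ over $\F_{q_i}$ stays irreducible over $\F_{q_i^{m_i}}$. Hence $F$ is algebraically closed in $F'$, and the extension is elementary. This is a contradiction.
\end{proof}

From now on $k=\F_q$ and $k_m=\F_{q^m}$.

\begin{theorem}[Galois stratification; {\cite[Chapters 30 and 31]{FJ}}]\label{th:strat}
Let $V$ be a variety over $k$, and let $T_m\subseteq V(k_m)$ be defined by one formula with parameters in $k$. Then $V$ has a finite partition into smooth $k$-irreducible subvarieties $U$, each with a finite \'etale Galois cover, such that the following holds for all large $m$. Whether $x\in U(k_m)$ belongs to $T_m$ depends only on the Frobenius conjugacy class of $x$ in the Galois group of the cover, by a rule independent of $m$.
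\end{theorem}

The last tool is the theory of arithmetic Fourier transforms of Forey, Fres\'an and Kowalski. Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\C$. Let $G$ be a connected group over $k$, and let $\widehat G$ be the disjoint union of the character groups of the $G(k_m)$, $m\geq1$. Call a subset of $\widehat G$ \emph{generic} if it contains a proportion $1-o(1)$ of the characters of $G(k_m)$ as $m\to\infty$. Let $\mathcal B$ be the algebra of bounded functions on $\widehat G$, where functions that agree on a generic set are identified. For a perverse sheaf $A$ on $G$, write $t_{A,m}$ for its trace function on $G(k_m)$.

\begin{theorem}[{\cite[Chapters 2--4]{FFK}}]\label{th:FFK}
Let $A_1,\dots,A_s$ be arithmetically semisimple perverse sheaves on $G$, pure of weight $0$. Under convolution, and modulo negligible objects, they generate a semisimple tannakian category. Let $R$ be its Grothendieck ring with complex coefficients.
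\begin{enumerate}[label=(\alph*)]
\item There is an algebra homomorphism $\Phi:R\to\mathcal B$ such that $\Phi([A_i])(\chi)=\hat t_{A_i,m}(\chi)$ on a generic set.
\item For $z\in R$, the coefficient of the unit object in $z$ equals
\[\lim_{J\to\infty}\frac1J\sum_{m\le J}\E_{\chi\in\widehat{G(k_m)}}\,\Phi(z)(\chi).\]
\end{enumerate}
\end{theorem}

Part (a) is their generic vanishing theorem combined with their construction of the convolution category. Part (b) is the first moment of their equidistribution theorem, applied to each simple object.

\section{Outline of the method}\label{sec:outline}
Suppose that $r$-packing sets $T$ of size $N\to\infty$ have density tending to $1$. In Section \ref{sec:spectrum} we show that $\hat T(\chi)/\sqrt N$ is then close to a zero of the $r$-th Hermite polynomial for most $\chi$. This is an approximate form of Lloyd's theorem on perfect codes, and it needs no assumption on how $T$ is defined.

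If the character values were exactly equal to these zeros, we could apply Galois automorphisms and obtain multipliers, as one does for difference sets. But Galois automorphisms are not continuous, so an approximation gives no information. This is where definability enters. In Section \ref{sec:exact} we replace $T$ by a combination of trace functions, all of whose Galois conjugates are close to $T$. For this combination, Theorem \ref{th:FFK} turns the approximate polynomial relation into an exact one.

In Section \ref{sec:proof} we deduce that every unit modulo $|\langle T\rangle|$ maps almost all of $T$ into $T$. This produces forbidden relations such as $3t-t-t-t=0$.

For varieties, a count of connected components leaves only finitely many possible limiting densities for each number of components. Theorem \ref{th:definable} removes the value $1$, and Theorem \ref{th:variety} follows. The proof of Theorem \ref{th:curve} is independent. It adapts the classical projection argument for arcs in projective spaces to the tangent directions of the curve.

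\section{Character sums of nearly perfect codes}\label{sec:spectrum}
In this section $r\ge2$ is fixed, and $T$ runs through a sequence of $r$-packing sets with $N=|T|=2n\to\infty$ and $\Delta_r(T)\to1$. Put $H=\langle T\rangle$, so that $|H|\sim N^r/r!$. For a character $\chi$ of $H$, define the real number
\[\lambda(\chi)=N^{-1/2}\,\hat T(\chi).\]
The Hermite polynomials are given by $P_0=1$, $P_1=x$ and $P_{i+1}=xP_i-iP_{i-1}$. They have integer coefficients. The zeros of $P_r$ are real, simple and symmetric about $0$.

For $i\le r$, let $B_i\subseteq H$ be the set of sums of $i$ elements of $T$, no two of which are equal or opposite. Since $S(n,r)$ maps injectively to $H$, the sets $B_0,\dots,B_r$ are disjoint and $|B_i|=2^i\binom ni$. Put $\beta_i=i!\,N^{-i/2}\hat B_i$.

\begin{lemma}\label{le:hermite}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\E\lambda^{2r}=O(1)$, and $\|P_i(\lambda)-\beta_i\|_2\to0$ for $0\le i\le r$.
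\item $P_r(\lambda)\to0$ in probability.
\item $\max_{\chi\ne1}|\hat T(\chi)|=o(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T=\{\pm g_1,\dots,\pm g_n\}$ and $z_j=\chi(g_j)$. Consider a Laurent polynomial in the $z_j$ with exponents in $S(n,r)$. Its monomials are orthonormal, so its $L^2$ norm is the Euclidean norm of its coefficients.

A vector of $S(n,r)$ has at most $N$ neighbors of larger weight and at most $r$ neighbors of smaller weight. By the Cauchy--Schwarz inequality, multiplication by $\lambda$ therefore has norm at most $2\sqrt r$ on polynomials with exponents in $S(n,r-1)$. In particular $\|\lambda^r\|_2=O(1)$.

For $1\le i<r$ we have
\[\hat T\hat B_i=(i+1)\hat B_{i+1}+(N-2i+2)\hat B_{i-1}+R_i,\]
where $R_i$ is the sum of the $O(N^i)$ monomials having one exponent $\pm2$ and $i-1$ exponents $\pm1$. As $\|\beta_{i-1}\|_2=O(1)$, we get
\[\|\lambda\beta_i-\beta_{i+1}-i\beta_{i-1}\|_2=O(N^{-1/2}).\]
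Now (a) follows by induction from $\beta_0=1$ and $\beta_1=\lambda$.

The set $H\setminus B_r$ has $o(N^r)$ elements, and its Fourier transform is $-\hat B_r$ at every $\chi\ne1$. Parseval's identity and (a) give
\[\sum_{\chi\ne1}P_r(\lambda(\chi))^2=o(N^r).\]
This implies (b). It also implies $\lambda(\chi)=o(\sqrt N)$ uniformly for $\chi\neq1$, which is (c).
\end{proof}

\begin{lemma}\label{le:multiplier}
Let $Q$ be a fixed real polynomial of degree less than $r$. For each $T$, let $j$ be an integer prime to $|H|$. If $\lambda(\chi^j)-Q(\lambda(\chi))\to0$ in probability, then $|jT\cap T|=(1-o(1))N$, where $jT=\{jt:t\in T\}$.
\end{lemma}
\begin{proof}
Put $\lambda'(\chi)=\lambda(\chi^j)$, which has the same distribution as $\lambda$. By Lemma \ref{le:hermite} (a), both $\lambda'$ and $Q(\lambda)$ are bounded in $L^{2r/(r-1)}$. Hence their difference tends to $0$ in $L^2$. Writing $Q=\sum_{i<r}a_iP_i$, we obtain
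\begin{equation}\label{eq:expansion}
\Big\|\lambda'-\sum_{i<r}a_i\beta_i\Big\|_2\to0 .
\end{equation}
Let $\kappa=|jT\cap T|/N$. We have $\E\lambda'\beta_i=i!\,N^{-(i+1)/2}|jT\cap B_i|$. This is $0$ for $i=0$, it is $\kappa$ for $i=1$, and it is $o(1)$ for $i\ge2$.

Taking the inner product with $\lambda'$ in \eqref{eq:expansion} gives $1=a_1\kappa+o(1)$. Taking the inner product with $\lambda=\beta_1$ gives $\kappa=a_1+o(1)$. Hence $\kappa^2\to1$, and $\kappa\geq0$.
\end{proof}

\begin{lemma}\label{le:exponent}
If $|jT\cap T|=(1-o(1))N$ uniformly over all $j$ prime to $|H|$, then $6H=0$ for all sufficiently large $N$.
\end{lemma}
\begin{proof}
We first claim that, for $e\ge5$ with $e\ne6$, there are units $j_1,\dots,j_4$ modulo $e$ which have sum zero and of which no two are opposite.
\begin{itemize}
\item If $3\nmid e$, take $(3,-1,-1,-1)$.
\item If $9\mid e$, take $(1+e/3,\,1-e/3,\,-1,\,-1)$.
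\item Otherwise $e=3e'$ with $3\nmid e'$ and $e'\ge4$. Take $(3,-1,-1,-1)$ modulo $e'$ and $(1,1,-1,-1)$ modulo $3$.
\end{itemize}

Let $T'$ consist of those $t\in T$ such that $jt\in T$ for more than three quarters of the units $j$ modulo $|H|$. Averaging the hypothesis over $j$ gives $|T'|=(1-o(1))N$.

Let $t\in T'$ have order $e$. Since $T$ is an $r$-packing set, $e\ge5$. Suppose that $e\neq6$. Reduction maps the units modulo $|H|$ onto the units modulo $e$ with fibers of equal size. By the union bound there is a unit $j$ modulo $e$ with $jj_it\in T$ for $i=1,\dots,4$. These four elements have sum zero and no two are opposite, which is impossible.

So all elements of $T'$ have order $6$. The sums of $r$ elements of $T'$ take at least $(1-o(1))N^r/r!$ values, which is more than $|H|/2$. Hence $T'$ generates $H$.
\end{proof}

\section{From approximate to exact relations}\label{sec:exact}
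Theorem \ref{th:FFK} requires a connected group. The next lemma shows that this is no restriction.

\begin{lemma}\label{le:connected}
Every group $G$ over $k$ is a closed subgroup of a connected group over $k$.
\end{lemma}
\begin{proof}
Choose $m$ such that $A=G(k_m)$ meets every geometric component of $G$. Regard $A$ as a finite \'etale subgroup scheme over $k$. Over some finite extension $k'$ of $k$, it embeds in a product of multiplicative groups and groups of truncated Witt vectors. So $A$ embeds over $k$ in the Weil restriction $U$ of this product, and $U$ is connected. The quotient of $G\times U$ by $\{(a,-a):a\in A\}$ contains $G$. It is connected because it is the image of $G^0\times U$, where $G^0$ is the identity component.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $G$ be a connected group over $k$, and let $T_m\subseteq G(k_m)$ be defined by one formula with parameters in $k$. Let $m\to\infty$ through the integers congruent to $1$ modulo $L$. Suppose that $|T_m|=O(q^{md})$, where $d\geq1$. Suppose also that $P\in\C[x]$ satisfies
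\[P\big(q^{-md/2}\hat T_m(\chi)\big)\to0\quad\text{in probability}.\]
Then there are functions $u_m:G(k_m)\to\C$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\sum_x|\sigma(u_m(x))-T_m(x)|^2=O(q^{m(d-1)})$, uniformly over all field automorphisms $\sigma$ of $\C$.
\item $P\big(q^{-md/2}\hat u_m(\chi)\big)=0$ with probability $1-o(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Theorem \ref{th:strat}. By the Chebotarev density theorem, a stratum $U$ which meets $T_m$ for a large $m$ contains $\gg q^{m\dim U}$ of its points. So the strata of dimension greater than $d$ miss $T_m$. Those of dimension less than $d$ contain $O(q^{m(d-1)})$ points in all.

On a stratum of dimension $d$, the indicator of $T_m$ is a class function of Frobenius. Expand this class function in irreducible characters. We obtain finitely many constants $b_i$ and irreducible lisse sheaves $\mathcal F_i$ with finite monodromy, on strata $U_i$ of dimension $d$, such that $\sum_i b_it_{\mathcal F_i,m}$ equals $T_m$ on the union of these strata. Here each trace function is extended by zero. Let $I_i$ be the intermediate extension of $\mathcal F_i[d]$ to $G$, and define
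\[u_m=(-1)^d\sum_ib_i\,t_{I_i,m}.\]

We first prove (a). The function $(-1)^dt_{I_i,m}$ agrees with $t_{\mathcal F_i,m}$ on $U_i$. Outside $U_i$, the cohomology sheaf $\mathcal H^{-a}(I_i)$ vanishes unless $1\le a\le d$, and its support has dimension at most $a-1$. The sheaf $I_i$ is pure of weight $d$; see \cite{Del} and \cite[Section 5]{BBD}. So the Frobenius eigenvalues on the stalks of $\mathcal H^{-a}(I_i)$ over $k_m$ have absolute value at most $q^{m(d-a)/2}$, and the same holds for all their conjugates. The stalks have bounded dimension. Therefore
\[\sum_{x\notin U_i(k_m)}|\sigma(t_{I_i,m}(x))|^2\ll\sum_{a=1}^dq^{m(a-1)}q^{m(d-a)}\ll q^{m(d-1)} .\]
The $b_i$ are fixed algebraic numbers, and $\sigma$ fixes the values $0$ and $1$ of $\sum_i b_it_{\mathcal F_i,m}$. This proves (a).

Now we prove (b). The Tate twists $A_i=I_i(d/2)$ are simple perverse sheaves, pure of weight $0$. Let $\zeta$ be a primitive $L$-th root of unity. Let $D$ be the skyscraper sheaf at the origin on which Frobenius acts by $\zeta$, so that $\hat t_{D,m}=\zeta^m$. Apply Theorem \ref{th:FFK} to the $A_i$ and $D$, and consider
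\[z=\Big(\frac1L\sum_{a=0}^{L-1}\zeta^{-a}[D]^a\Big)\,P\Big((-1)^d\sum_ib_i[A_i]\Big)\in R .\]
On a generic set, $\Phi(z)$ equals $P(q^{-md/2}\hat u_m)$ if $m\equiv1\pmod L$, and equals $0$ otherwise. By (a) and Parseval's identity, $q^{-md/2}(\hat u_m-\hat T_m)\to0$ in $L^2$, while $q^{-md/2}\hat T_m$ is bounded in $L^2$. So the hypothesis implies that $\Phi(z)\to0$ in probability as $m\to\infty$ through all integers.

Let $A$ be any simple object of the category, with dual $A^\vee$. The function $\Phi(z[A^\vee])=\Phi(z)\Phi([A^\vee])$ is bounded and tends to $0$ in probability. By Theorem \ref{th:FFK} (b), the unit object has coefficient $0$ in $z[A^\vee]$. By Schur's lemma this coefficient is the coefficient of $[A]$ in $z$. Hence $z=0$, and $\Phi(z)$ vanishes on a generic set.
\end{proof}

\section{The case of definable sets}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{th:definable}]
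Suppose that the theorem fails. Then there is a sequence of definable $r$-packing sets $T\subseteq G(\F_q)$ of complexity at most $M$, with $|T|\to\infty$ and $\Delta_r(T)\to1$. Necessarily $q\to\infty$. After passing to a subsequence, the groups and the sets are given by fixed formulas in which only the parameters vary.

\emph{Step 1: reduction to a single group.} Let $H$ be the set of sums of at most $2r$ elements of $T$. It is definable by a fixed formula. When $\Delta_r(T)>1/2$, the sums of at most $r$ elements fill more than half of $\langle T\rangle$, and so $H=\langle T\rangle$. By Theorem \ref{th:CDM} we may assume that $T$ and $H$ satisfy the estimate of that theorem with fixed pairs $(d,\mu)$ and $(d',\nu)$. Since $|T|\to\infty$ and $\Delta_r(T)\to1$, we have
\[d\ge1,\qquad d'=rd,\qquad \mu^r=r!\,\nu .\]

One first-order condition on the parameters expresses that $T$ is an $r$-packing set, that $H$ is a subgroup, and that both estimates hold. Fix a member of the sequence with $q$ so large that Lemma \ref{le:transfer} applies to this condition. Over the fields $k_m$ with $m\equiv1\pmod L$, the same formulas then define $r$-packing sets $T_m\subseteq G(k_m)$ with
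\[N=|T_m|\sim\mu q^{md},\qquad\Delta_r(T_m)\to1 .\]
From now on $m$ tends to infinity in this progression. By Lemma \ref{le:connected} we may assume that $G$ is connected. We use the notation of Section \ref{sec:spectrum} for $T_m$ and $H_m=\langle T_m\rangle$.

\emph{Step 2: every unit is almost a multiplier.} Put $\rho_m=\sqrt{\mu q^{md}}$. By Lemma \ref{le:hermite} (b), Proposition \ref{prop:exact} applies with $P(x)=P_r(x/\sqrt\mu)$. So with probability $1-o(1)$ we have
\begin{equation}\label{eq:exact}
\hat u_m(\chi)=\rho_m\,h(\chi),\qquad\text{where }P_r(h(\chi))=0 .
\end{equation}

For each $m$ choose any unit $j$ modulo $|H_m|$, and lift it to a unit modulo $|G(k_m)|$. Let $\sigma$ be an automorphism of $\C$ which raises the $|G(k_m)|$-th roots of unity to the power $j$. As $\rho_m^2$ is rational, $\sigma(\rho_m)=\pm\rho_m$. Hence $h\mapsto\sigma(\rho_mh)/\rho_m$ permutes the zeros of $P_r$. Let $Q$ be the real polynomial of degree less than $r$ which interpolates this permutation. There are at most $r!$ possibilities for $Q$. Applying $\sigma$ to \eqref{eq:exact} gives
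\begin{equation}\label{eq:conjugate}
\widehat{\sigma\circ u_m}(\chi^j)=\rho_m\,Q(h(\chi)).
\end{equation}

By Proposition \ref{prop:exact} (a) and Parseval's identity, both $\hat u_m/\rho_m$ and $\widehat{\sigma\circ u_m}/\rho_m$ differ from $\lambda$ by $o(1)$ in $L^2$. So \eqref{eq:exact} and \eqref{eq:conjugate} show that $\lambda(\chi^j)-Q(\lambda(\chi))\to0$ in probability. Apply Lemma \ref{le:multiplier} along each of the finitely many subsequences on which $Q$ is constant. We get $|jT_m\cap T_m|=(1-o(1))N$. Since $j$ was chosen arbitrarily for each $m$, this holds uniformly in $j$. By Lemma \ref{le:exponent}, $6H_m=0$ for large $m$.

\emph{Step 3: exponent $6$ is impossible.} Choose $a\in\{2,3\}$ different from the characteristic. Multiplication by $6/a$ maps $H_m$ into the $a$-torsion of $G(\bar k)$, which is a finite group independent of $m$. Let $b$ be the order of the image. By orthogonality of characters and Lemma \ref{le:hermite} (c), the kernel contains $N/b+o(N)$ elements of $T_m$. So for large $m$ the set $T_m$ contains an element of order at most $3$. This is impossible in an $r$-packing set with $r\geq2$.
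\end{proof}

\section{The case of varieties}\label{sec:variety}
We begin with the example that attains $2/3$. Its Cayley graph was constructed by Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} as a dense graph containing no triangle and no $K_{2,3}$.

\begin{example}\label{ex:two}
Let $p\ge5$ be a prime with $p\equiv2\pmod3$. In $\Z/3\Z\times\F_p^2$ put
\[T=\pm\{(1,x,x^2):x\in\F_p^*\}.\]
This is the set of rational points of a curve of bounded complexity, and it generates the group. Consider a relation of length at most $4$, with $k_+$ positive and $k_-$ negative terms. Then $3$ divides $k_+-k_-$.

If $k_+=k_-\le2$, the last two coordinates show that the positive and the negative terms cancel in pairs. Otherwise the relation reads $x+y+z=x^2+y^2+z^2=0$ with $xyz\ne0$. This gives $x^2+xy+y^2=0$, which is impossible because $-3$ is not a square modulo $p$.

So $T$ is a $2$-packing set with $n=p-1$, and $\Delta_2(T)=(2n^2+2n+1)/(3p^2)\to2/3$. Taking subsets of $T$, and using the prime number theorem in progressions, we get lattice packings of density at least $2/3-o(1)$ in every dimension.
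\end{example}

\begin{proof}[Proof of Theorem \ref{th:variety}]
Example \ref{ex:two} shows that $c_2$ cannot be lowered. For the upper bound, all error terms refer to $|T|\to\infty$ with $r$ and $M$ fixed.

A geometric component of $X$ which is not defined over $\F_q$ has all its rational points in the intersection with its conjugates. Using this repeatedly, we write $T$ as the union of the sets of rational points of boundedly many geometrically irreducible varieties over $\F_q$, each of bounded complexity. Let $d\geq1$ be their largest dimension. Let $X_1,\dots,X_K$ be the distinct closures in $G$ of those of dimension $d$. By the Lang--Weil estimate,
\[|T|=(K+o(1))q^d,\qquad|G^0(\F_q)|=(1+o(1))q^{\dim G}.\]
Since $T=-T$, negation permutes the $X_a$ once $q$ is large. We write $X_{\bar a}=-X_a$.

As $\Delta_r(T)\le1$, we have $\dim G\ge rd$. If $\dim G>rd$, then $\Delta_r(T)=o(1)$. So assume that $\dim G=rd$, and let $\gamma$ be the order of $\Gamma=G(\F_q)/G^0(\F_q)$. Then
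\[\Delta_r(T)=\frac{K^r}{r!\,\gamma}+o(1).\]
By Theorem \ref{th:definable},
\begin{equation}\label{eq:strict}
K^r<r!\,\gamma .
\end{equation}

Each $X_a(\F_q)$ lies in one coset $g_a\in\Gamma$, and $g_{\bar a}=-g_a$. For $g\in\Gamma$, let $W(g)$ be the number of sequences $(a_1,\dots,a_r)$ with $g_{a_1}+\dots+g_{a_r}=g$. There are $(W(g)+o(1))q^{rd}$ tuples in $T^r$ which have no two entries equal or opposite and whose sum lies in $g$. Each element of $g$ is the sum of at most $r!$ such tuples. Hence, for large $q$,
\begin{equation}\label{eq:W}
W(g)\le r!\qquad\text{for all }g\in\Gamma .
\end{equation}

Consider the sequences $(a_1,\bar a_1,a_2,\bar a_2,\dots)$, with a fixed last entry if $r$ is odd. They all have the same sum in $\Gamma$. So \eqref{eq:W} gives $K^{\lfloor r/2\rfloor}\le r!\le r^{r-1}$, and therefore $K\le r^2$. By \eqref{eq:strict},
\[\frac{K^r}{r!\,\gamma}\le\frac{K^r}{K^r+1}\le1-\frac1{r^{2r}+1}.\]
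This proves the theorem for $r\geq4$.

Let $r=2$. Then $K\le r!=2$. If $K=1$, the ratio $K^2/(2\gamma)$ is at most $1/2$. If $K=2$, then $\gamma\ge3$ by \eqref{eq:strict}, and the ratio is at most $2/3$.

Let $r=3$. Fix an index $b$, and count the rearrangements of the sequences $(a,\bar a,b)$. If we can choose $b=\bar b$, there are $3K-2$ of them. Otherwise $K$ is even and there are $3K-3$ of them. In both cases \eqref{eq:W} gives $K\le2$. Then \eqref{eq:strict} yields $K^3/(6\gamma)\le2/3$.
\end{proof}

\section{The case of curves}\label{sec:curve}
The last sentence of Theorem \ref{th:curve} follows from the classical power sum construction; compare \cite{BC,RS}.

\begin{example}\label{ex:moment}
Let $p>r$ be a prime. In $\Z/(2r+1)\Z\times\F_p^r$ put
\[T=\pm\{(1,x,x^2,\dots,x^r):x\in\F_p\}.\]
A relation of length at most $2r$ has equally many positive and negative terms. These cancel in pairs by Newton's identities. So $T$ is an $r$-packing set. It generates the group, and $\Delta_r(T)\to2^r/((2r+1)\,r!)$ as $p\to\infty$.
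\end{example}

\begin{proof}[Proof of Theorem \ref{th:curve}]
Suppose that there is a sequence of counterexamples $(G_i,Y_i,\phi_i,T_i)$ over fields $\F_{q_i}$, for which $|T_i|$ and the characteristic tend to infinity. By Theorem \ref{th:CDM}, $|T_i|$ has order of magnitude $q_i$. The density lies between $2^r/r!+\eps$ and $1$, so $\dim G_i=r$ for large $i$. Since $|G_i(\F_{q_i})|\ge(1-o(1))q_i^r$, there is $\eta>0$ with
\begin{equation}\label{eq:toolarge}
|T_i|\ge(2+\eta)q_i\qquad\text{for all large }i .
\end{equation}

Take an ultraproduct along a nonprincipal ultrafilter. We obtain a pseudofinite field $F$ of characteristic $0$, a group $G$ of dimension $r$, a curve $Y$ and a morphism $\phi:Y\to G$ over $F$. The infinite set $T=\phi(Y(F))$ is an $r$-packing set.

Remove from $Y$ the components on which $\phi$ is constant, those with finitely many $F$-points, and finitely many further points. This removes only finitely many elements from $\phi(Y(F))$; we keep the name $T$ for the original set. We may now assume that $Y$ is smooth, that its components $Z_1,\dots,Z_s$ are geometrically irreducible, and that $d\phi$ vanishes nowhere. Let $\mathfrak g$ be the Lie algebra of $G$. For $y\in Y$, let $\tau(y)\subseteq\mathfrak g$ be the line obtained by translating the image of $d\phi_y$ to the origin.

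\emph{Step 1: projecting the tangent directions.} For each $a$, consider the sum map $Z_a\times Z_a\times Z_1^{r-2}\to G$. Its image has dimension $r$. Otherwise, in almost all of the finite fields, the corresponding sums would take $O(q_i^{r-1})$ values, whereas the packing property and the Lang--Weil estimate give $\gg q_i^r$ values. In characteristic $0$ it follows that the $r$ tangent directions at a general point of this product span $\mathfrak g$.

The $F$-points of $Z_1$ are dense. So we can choose $y_3,\dots,y_r\in Z_1(F)$ such that $V=\tau(y_3)+\dots+\tau(y_r)$ has dimension $r-2$, and such that
\[\theta:y\longmapsto\tau(y)\bmod V\ \in\ \PP(\mathfrak g/V)\cong\PP^1\]
is a nonconstant rational map on every $Z_a$. For $r=2$ we take $V=0$. Let $Y^*$ be the cofinite subset of $Y$ on which $\theta$ is defined and \'etale, and on which $\phi$ avoids the values $\pm\phi(y_3),\dots,\pm\phi(y_r)$.

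\emph{Step 2: if $y,y'\in Y^*(F)$ and $\theta(y)=\theta(y')$, then $\phi(y)=\pm\phi(y')$.} Suppose that $\phi(y)\neq\pm\phi(y')$. Choose a local parameter at $y$, and write $y(z)$ for the formal point with parameter $z$. Using the formal logarithm of $G$, put
\[f(z)=\log\big(\phi(y(z))-\phi(y)\big)\in\mathfrak g[[z]].\]
Define $g(z)$ and $h_3(z),\dots,h_r(z)$ in the same way at $y'$ and at $y_3,\dots,y_r$. Consider the equation
\begin{equation}\label{eq:hensel}
\frac{f(a+t)-f(a)}t=\frac{g(bt)}t+\sum_{j=3}^r\frac{h_j(e_jt)}t
\end{equation}
in the $r$ unknowns $a,b,e_3,\dots,e_r$. At $t=0$ it becomes
\[f'(a)=b\,g'(0)+\sum_{j=3}^re_jh_j'(0).\]
Because $\theta(y)=\theta(y')$, this has a solution over $F$ with $a=0$. Up to sign, the columns of the Jacobian matrix at that solution are $f''(0)$, $g'(0)$ and the $h_j'(0)$.

These vectors are independent. Indeed, the $h_j'(0)$ form a basis of $V$. Modulo $V$, the vector $g'(0)$ is a nonzero multiple of $f'(0)$. Finally, $f'(0)$ and $f''(0)$ are independent modulo $V$ because $\theta$ is \'etale at $y$. By the formal implicit function theorem, \eqref{eq:hensel} has a solution in $F[[t]]$ with $a\in tF[[t]]$.

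This solution gives points $u=y(a+t)$, $v=y(a)$, $u'=y'(bt)$ and $w_j=y_j(e_jt)$ of $Y$ over $F((t))$ such that
\begin{equation}\label{eq:relation}
\phi(u)-\phi(v)-\phi(u')+\phi(y')-\sum_{j=3}^r\phi(w_j)+\sum_{j=3}^r\phi(y_j)=0 .
\end{equation}
The relation has $2r$ terms, and none of the others is opposite to the first. For the second term this holds because $f(a+t)\ne f(a)$. For the remaining terms it holds already modulo $t$, by the choice of $Y^*$ and the assumption $\phi(y)\ne\pm\phi(y')$.

The field $F$ is existentially closed in its regular extension $F((t))$. So there is a relation of the form \eqref{eq:relation} among $F$-points of $Y$ with the same property. Its terms belong to $T$. After cancelling opposite pairs, we are left with a nonempty relation of length at most $2r$ that has no opposite terms. This contradicts the packing property.

\emph{Step 3: counting.} By Step 2, $\phi$ takes at most two values on each fiber of $\theta:Y^*(F)\to\PP^1(F)$. Moreover $T\setminus\phi(Y^*(F))$ is finite. These facts are first-order statements about the coefficients involved, so they hold in almost all of the fields $\F_{q_i}$. Hence $|T_i|\le2(q_i+1)+O(1)$ for infinitely many $i$, contrary to \eqref{eq:toolarge}.
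\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Since $2^r/r!\le2/3$ for $r\ge4$, Theorems \ref{th:variety} and \ref{th:curve} combine into one statement. Take the rational points of a curve in an algebraic group, of bounded complexity and in large characteristic, and suppose that they generate the group of rational points. Then the resulting lattice has packing density at most $2/3+o(1)$ for every fixed $r\ge2$, and this value is attained at $r=2$.

Three problems remain. The first is whether $\delta$ in Theorem \ref{th:definable} can be chosen independently of $M$. The second is whether the bound $2^r/r!$ holds for varieties of every dimension and in every characteristic. Our proof uses that the tangent directions vary in a nondegenerate way, which can fail in those settings.

The third and main problem is Question \ref{ques} itself. The results of Section \ref{sec:spectrum} hold for arbitrary lattices. What is missing is a substitute for Proposition \ref{prop:exact}, which lets us apply Galois automorphisms to an approximate equation. We conjecture that the optimal density of lattice packings of $\Z^n$ by $S(n,2)$ tends to $2/3$.

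\end{document}
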